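\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem*{conv}{Convention}
\newtheorem*{plan}{Organization of the paper}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem*{lmmA}{Lemma A}
\newtheorem*{lmmB}{Lemma B}
\newtheorem*{thm2}{Theorem}

\newcommand{\Op}{\mathit{Operad}}
\newcommand{\Bim}{\mathit{Bimod}}
\newcommand{\Ibim}{\mathit{Ibimod}}
\newcommand{\RMod}{\mathit{RMod}}
\newcommand{\Seq}{\mathit{Seq}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hq}{/\!\!/}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
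\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{Delooping bimodule mapping spaces\\ without contractibility or cofibrancy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $O\to O'$ be a map of topological operads such that $O(0)$ has the homotopy type of a CW-complex. With no further assumption, we show that the homotopy invertible part of $\Bim_O^h(O;O')$ is, as a $\cC_1$-algebra, the loop space of the homotopy quotient of $\Op^h(O;O')$ by the invertible unary operations of $O'$. For an arbitrary bimodule $M$, we express every fibre of the evaluation $\Bim^h_O(O;M)\to M(1)$ in terms of operad mapping spaces. Both results hold at each stage of the truncation towers. A counterexample shows that the assumption on $O(0)$ cannot be dropped, even when $O'(0)=O'(1)=\ast$.
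\end{abstract}

\section*{Introduction}

The recognition principle of Boardman--Vogt and May \cite{BV,May72,May74} guarantees that a grouplike algebra over the little cubes operad $\cC_d$ has a $d$-fold delooping. Describing that delooping is a separate problem. For the spaces produced by manifold calculus it is solved in two steps: one passes from infinitesimal bimodules to bimodules, and then from bimodules to operads. This paper is about the second step, which goes back to Dwyer--Hess \cite{DH} and Turchin \cite{Tur} for non-symmetric operads.

Let $\eta:O\to O'$ be a map of symmetric operads. For $1\le k\le\infty$, let $T_k$ be the truncation to arities at most $k$, with $T_\infty$ the identity, and put
$$
\cO_k=T_k\Op^h(T_kO;T_kO'),\qquad \cM_k=T_k\Bim_O^h(T_kO;T_kO').
$$
Both spaces are based at $\eta$. Ducoulombier \cite[Theorem 3.1]{Duc} constructed a map of $\cC_1$-algebras
\begin{equation}\label{xi}
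\xi_k:\Omega\cO_k\longrightarrow \cM_k
\end{equation}
and proved that it is a weak equivalence if $O$ is well pointed and $\Sigma$-cofibrant and $O'(1)$ is contractible. These hypotheses exclude the commutative operad as a source, and the framed little discs as a target. We determine what happens when they are removed.

Call $O$ \emph{tame} if $O(0)$ has the homotopy type of a CW-complex, or if each $O(n)\to O(n)/\Sigma_n$ is a principal $\Sigma_n$-bundle. Every $\Sigma$-cofibrant operad is tame. So is every operad with $O(0)$ empty or a point, and the realization of every simplicial operad. For a $\cC_1$-algebra $Y$, write $Y^\times$ for the union of the path components that are invertible in $\pi_0Y$.

\begin{thm2}[Theorem \ref{main}]
Let $\eta:O\to O'$ be a map of operads with $O$ tame, and let $1\le k\le \infty$. There is a homotopy fibre sequence of $\cC_1$-algebras $\Omega\cO_k\to\cM_k\to O'(1)$, and a weak equivalence of $\cC_1$-algebras
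\begin{equation}\label{deloop}
\cM_k^\times\simeq\Omega\big(\,\cO_k\hq O'(1)^\times\big),
\end{equation}
where the right-hand side involves the homotopy quotient by conjugation. If $O'(1)$ is grouplike, then $\cM_k^\times=\cM_k$.
\end{thm2}

We also obtain a necessary and sufficient condition for (\ref{xi}) to be a weak equivalence. The space $\cM_k$ need not be grouplike, since it is equivalent to $O'(1)$ when $O$ is the initial operad. Its non-invertible components are described by the next result, in which the target can be any bimodule. Here $\ev$ is evaluation at the unit.

\begin{thm2}[Theorem \ref{fibres}]
Let $M$ be a bimodule over an operad $P$ and let $u\in M(1)$. There is an operad $U$ over $P$ such that $U(n)$ is weakly equivalent to the space of pairs formed by $a\in P(n)$ and a path in $M(n)$ from $a(u,\dots,u)$ to $u\circ a$. For every tame operad $O$, every $\eta:O\to P$ and every $1\le k\le\infty$,
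$$
\mathrm{hofib}_u\big(T_k\Bim_O^h(T_kO;T_kM)\xrightarrow{\ev} M(1)\big)\simeq \mathrm{hofib}_\eta\big(T_k\Op^h(T_kO;T_kU)\to T_k\Op^h(T_kO;T_kP)\big).
$$
\end{thm2}

It is natural to expect these statements to hold for all topological operads. They do not, and even the formula of \cite{Duc} fails.

\begin{thm2}[Theorem \ref{counter}]
There is a map of operads $O\to O'$, with $O$ well pointed and $O'(0)=O'(1)=\ast$, such that $\Omega\Op^h(O;O')$ is path-connected and $\Bim_O^h(O;O')$ is not.
\end{thm2}

Some cases of the first theorem are known. For $k=\infty$, the fibre sequence of underlying spaces is due to Dwyer--Hess for non-symmetric operads (see also Batanin--De Leger \cite{BDL}), and to Hoang \cite{Hoang} for $\Sigma$-cofibrant symmetric simplicial operads. Hoang also treats colours and some linear base categories, which we do not consider. In the same untruncated $\Sigma$-cofibrant setting he proves a once-looped analogue of (\ref{deloop}), with the mapping space of coloured operads in place of the homotopy quotient. Robertson \cite{Rob} describes that mapping space as a moduli space of bimodules. Ducoulombier, Turchin and Willwacher \cite{DTW} obtain (\ref{deloop}), including its truncations, when $O'$ is the semidirect product of a reduced operad with a connected group, $O$ is reduced and $\Sigma$-cofibrant, and the two reduced operads are contractible in arity one. The new points here are the removal of all cofibrancy assumptions, the multiplicative and truncated statements for an arbitrary target, the description of all fibres for all bimodules, and the counterexample.

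\medskip
\noindent\textbf{Application to the Dwyer--Hess conjecture.} Let $\cD_d$ be the little discs operad, $d\ge1$. The first of the two steps above was carried out by Ducoulombier and Turchin \cite{DT}; see also De Leger \cite{DL}. Combining their theorem with (\ref{deloop}), we obtain in Corollary \ref{iterated}, for \emph{every} map of operads $\cD_d\to O'$, a homotopy fibre sequence of spaces
$$
\Omega^{d+1}\big(T_k\Op^h(T_k\cD_d;T_kO')\hq O'(1)^\times\big)\longrightarrow T_k\Ibim^h_{\cD_d}(T_k\cD_d;T_kO')\longrightarrow O'(0).
$$
The $(d+1)$-fold delooping in \cite{DT} is the case $O'(0)=\ast\simeq O'(1)$.

\begin{plan}
The \emph{first section} collects facts about the composition product and cellular resolutions of operads. The \emph{second section} shows that a bar construction on such a resolution computes derived mapping spaces of truncated bimodules, and equips the resulting model with its $\cC_1$-algebra structure. The \emph{third section} proves the first two theorems and the application. The \emph{last section} contains the counterexample.
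\end{plan}

\begin{conv}
Spaces are compactly generated in the sense of \cite{DFT}, and fibrations are Serre fibrations. Operads, right modules, bimodules and their truncations carry the projective model structures \cite{BM,DFT}. Weak equivalences and fibrations are detected in each arity, all objects are fibrant, and derived mapping spaces are spaces of maps out of a cofibrant replacement. Cotensors $M^Y$ with a space $Y$ are formed in each arity, so these are topological model categories. We write $\|X_\bullet\|$ for the fat realization, and $B\cG$ for the fat realization of the nerve of a topological category or semigroup $\cG$. We use two classical results. For the first, see \cite[Propositions 1.6 and A.1]{Seg} and \cite[Section 2]{ERW}.

\begin{lmmA}
Let $X_\bullet\to Y_\bullet$ be a map of semi-simplicial spaces.
\begin{enumerate}
\item[(a)] If it is a levelwise weak equivalence, then $\|X_\bullet\|\to\|Y_\bullet\|$ is a weak equivalence. The same holds for the ordinary realization of simplicial spaces whose degeneracies are closed Hurewicz cofibrations.
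\item[(b)] If all the squares formed with the face maps are homotopy cartesian, then so is the square formed by $X_0\to Y_0$ and $\|X_\bullet\|\to\|Y_\bullet\|$.
\end{enumerate}
\end{lmmA}

The \emph{Moore semigroup} of a $\cC_1$-algebra $Y$ is $\overline Y=Y\times(0,\infty)$. Lengths add, and elements of lengths $\ell,\ell'$ are multiplied using the subdivision of $[0,1]$ in the ratio $\ell:\ell'$. If $\Pi Z$ is the category of Moore paths in a based space $Z$, the maps $B\overline{\Omega Z}\to B\Pi Z\leftarrow Z$ identify $B\overline{\Omega Z}$ with the base component of $Z$. The recognition principle therefore takes the following form.

\begin{lmmB}
A grouplike $\cC_1$-algebra $Y$ is connected to $\Omega B\overline Y$ by a natural zigzag of weak equivalences of $\cC_1$-algebras.
\end{lmmB}
\end{conv}

\section{Topological operads and cellular resolutions}

\subsection{The composition product and truncations}

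A \emph{sequence} is a family of right $\Sigma_n$-spaces $X(n)$, $n\ge0$; sequences form a category $\Seq$. Their composition product is given by
\begin{equation}\label{comp}
(X\circ Y)(n)=\coprod_{\pi}\coprod_{j\ge0}\big(X(|\pi|+j)\times_{\Sigma_j}Y(0)^j\big)\times\prod_{b\in\pi}Y(|b|),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$ into non-empty blocks. Its unit $I$ is a point in arity one. Operads are monoids for $\circ$, and bimodules are bimodules over these monoids. The free $O$-bimodule on $X$ is $O\circ X\circ O$, and the free operad is denoted by $\cF(X)$. Geometric realization commutes with $\circ$. A map of sequences is a \emph{$k$-equivalence} if it is a weak equivalence in arities at most $k$.

The following lemma is a topological version of an observation of Rezk \cite{Rezk}.

\begin{lmm}\label{invariance}
Let $Y\to Y'$ be a $k$-equivalence. Then $X\circ Y\to X\circ Y'$ is a $k$-equivalence in each of the following cases:
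\begin{enumerate}
\item[(a)] $Y(0)\to Y'(0)$ is a homotopy equivalence;
\item[(b)] each $X(r)\to X(r)/\Sigma_r$ is a principal $\Sigma_r$-bundle.
\end{enumerate}
If $Y\to Y'$ is a homotopy equivalence in each arity, then so is $X\circ Y\to X\circ Y'$.
\end{lmm}

\begin{proof}
In (\ref{comp}) the blocks have size at most $n$. The functor $Z\mapsto X(r)\times_{\Sigma_j}Z^j$ preserves homotopies. In case (b) its value is a fibre bundle over $X(r)/\Sigma_j$ with fibre $Z^j$, so it also preserves weak equivalences.
\end{proof}

Truncated objects are as in \cite{Duc,DT}. A $k$-truncated operad or $O$-bimodule has components in arities at most $k$, with all the operations whose inputs and output lie in these components. Thus it is an algebra over the full suboperad, on the colours $0,\dots,k$, of the coloured operad governing operads or $O$-bimodules. In both cases $T_k$ has a left adjoint $L_k$, and $T_kL_k\cong\mathrm{id}$ because the suboperad is full (see \cite[Sections 1.2 and 2.2]{Duc}). Since $T_k$ preserves fibrations and weak equivalences, $L_k$ preserves cofibrant objects.

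\subsection{Cellular resolutions and the associated tower}

\begin{defi}\label{cellular}
A simplicial operad $W$ is \emph{$k$-cellular} if it is the union of operads $I=W_0\subset W_1\subset\cdots$ with
$$
W_{m+1}=W_m\sqcup_{\cF(A_m)}\cF(D_m),
$$
where $A_m\subset D_m$ is a disjoint union of inclusions $\partial\Delta^j\times\Sigma_n\subset\Delta^j\times\Sigma_n$ placed in arities $n\le k$. We say \emph{cellular} when $k=\infty$, and we use the same letters for geometric realizations. A \emph{$k$-resolution} of a topological operad $O$ is a map $\mu:W\to O$, with $W$ $k$-cellular, whose adjoint $W\to \Sing\, O$ is an acyclic Kan fibration in arities at most $k$.
\end{defi}

Every operad has a $k$-resolution by the small object argument: at each stage, attach one cell for every unsolved lifting problem in arity at most $k$. In each simplicial degree, a cellular operad is the free operad on a sequence of sets with free symmetric group actions. Hence the symmetric groups act freely on $W$ and on all its powers $W^{\circ p}$.

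By induction on $m$, a $k$-cellular operad is the image under $L_k$ of a cell complex of truncated operads, which is necessarily $T_kW$. So for a $k$-resolution we may take
\begin{equation}\label{opmodel}
T_k\Op^h(T_kO;T_kP)=\Op(W;P).
\end{equation}
This space is the limit of the tower of fibrations formed by the spaces
\begin{equation}\label{optower}
\Op(W_{m+1};P)=\Op(W_m;P)\times_{\Seq(A_m;P)}\Seq(D_m;P).
\end{equation}

\section{Bimodules and cofibrant replacements}

\subsection{The bar bimodule}\label{bar}

Let $f:W\to O$ be a map of operads with $W$ cellular. Let $\cB_O(W)$ be the realization of the simplicial bar construction $p\mapsto O\circ W^{\circ p}\circ O$, and put $\cB(W)=\cB_W(W)$. This resolution is used in \cite{Rezk,DH}. The bimodule $\mathcal{WB}(O)$ of \cite{Duc} is a description by trees of the same construction, applied to the Boardman--Vogt resolution.

For maps of sequences $\alpha:X\to O$ and $\beta:Y\to M$, with $M$ an $O$-bimodule, let $\alpha\smile\beta$ be the composite $X\circ Y\to O\circ M\to M$. Define $\beta\smile\alpha$ in the same way using the right action. Write $\Delta^p=\{0\le t_1\le\dots\le t_p\le1\}$. A bimodule map $\cB_O(W)\to M$ is the same as a family of continuous maps
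$$
\phi:\Delta^p\longrightarrow\Seq(W^{\circ p};M),\qquad p\ge0,
$$
satisfying the following relations.
\begin{enumerate}
\item[(B1)] If $t_i=t_{i+1}$, then $\phi(t_1,\dots,t_p)$ is $\phi(t_1,\dots,\widehat{t_i},\dots,t_p)$ precomposed with the multiplication of the factors $i$ and $i+1$.
\item[(B2)] The restriction of $\phi(t_1,\dots,t_p)$ along the unit of the $i$-th factor is $\phi(t_1,\dots,\widehat{t_i},\dots,t_p)$.
\item[(B3)] $\phi(0,t_2,\dots,t_p)=f\smile\phi(t_2,\dots,t_p)$ and $\phi(t_1,\dots,t_{p-1},1)=\phi(t_1,\dots,t_{p-1})\smile f$.
\end{enumerate}
The term $p=0$ is a point $\ev(\phi)\in M(1)$. This description shows that
$$
\Bim_O(\cB_O(W);M)=\Bim_W(\cB(W);f^\ast M).
$$

Let $sW^{\circ p}\subset W^{\circ p}$ be the union of the images of the degeneracies. In the skeletal filtration of $\cB_O(W)$ by sub-bimodules, the $p$-th term arises from the previous one by attaching the free bimodule on the pair
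\begin{equation}\label{cells}
\big(\,W^{\circ p}\times\Delta^p\,,\ sW^{\circ p}\times\Delta^p\cup W^{\circ p}\times\partial\Delta^p\,\big).
\end{equation}
This is a CW-pair with free symmetric group actions. Therefore $O\circ O\to\cB_O(W)$ is a relative cell complex, and $\cB_O(W)$ is cofibrant.

\subsection{The effect of attaching cells to the operad}

Let $W\subset W'=W\sqcup_{\cF(A)}\cF(D)$ be two consecutive stages of a cellular operad. Let $Y_p\subset W'^{\circ p}$ be the union of $W^{\circ p}$ and of the images of the $p$ maps $D\to W'\to W'^{\circ p}$ that insert units in all factors but one. The bimodules $W'\circ Y_p\circ W'$ are closed under faces and degeneracies. Call their realization $\cK\subset\cB(W')$.

For $p\ge2$, every element of $Y_p$ outside $W^{\circ p}$ is degenerate. So, in the cell structure (\ref{cells}), $\cK$ is the subcomplex made of the cells coming from $W$ and the cells of $(D,A)\times(\Delta^1,\partial\Delta^1)$. In particular, a map of $W'$-bimodules $\cK\to M$ consists of a map of $W$-bimodules $\phi:\cB(W)\to M$ and a map of sequences $h:D\times[0,1]\to M$ such that, with $u=\ev(\phi)$,
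\begin{equation}\label{Kmaps}
h(a,t)=\phi(t)(a)\ \text{ for }a\in A,\qquad h(d,0)=d(u,\dots,u),\qquad h(d,1)=u\circ d .
\end{equation}

\begin{pro}\label{key}
The inclusion $\cK\subset\cB(W')$ is an acyclic cofibration of $W'$-bimodules.
\end{pro}

\begin{proof}
It is a cofibration, being the inclusion of a subcomplex. In each arity it is the realization of a map of bisimplicial sets. It therefore suffices to fix a simplicial degree of $W'$, and to show that the realization in the bar direction is a weak equivalence. So we may assume that $W=\cF(S)$ and $W'=\cF(S\sqcup S')$, where $S$ and $S'$ are sequences of sets with free actions.

After choosing orbit representatives, the elements of $W'$ are planar trees $T$ with labelled vertices and numbered leaves. An element of $W'\circ W'^{\circ p}\circ W'$ with composite $T$ is a function from the vertex set $V(T)$ to $\{0,\dots,p+1\}$ that is non-decreasing away from the root. The set $\{0,\dots,p+1\}$ is the set of $p$-simplices of $\Delta^1$. Hence the part of $\cB(W')$ lying over $T$ is the convex polytope
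$$
C_T=\{\,t\in[0,1]^{V(T)}\ :\ t_v\le t_w\text{ whenever $v$ is the parent of $w$}\,\}.
$$
A levelled tree belongs to $W'\circ Y_p\circ W'$ exactly when each connected group of vertices of levels $1,\dots,p$ is labelled in $S$ or is a single vertex. So the part $K_T\subset C_T$ of $\cK$ is defined by the following condition: if $v$ is the parent of $w$ and one of the two is labelled in $S'$, then $t_v=0$ or $t_w=1$.

Order the vertices so that each comes after its parent, and slide the coordinates linearly to $0$, one at a time, in this order. While $t_v$ moves, the parent of $v$ is already at $0$, so the conditions on the edge below $v$ hold. The conditions on the edges above $v$ are preserved when $t_v$ decreases. Thus $K_T$ is contractible, as is $C_T$.
\end{proof}

\begin{cor}\label{inverts}
If $W$ is $k$-cellular and $k\ge1$, then $\Bim_W(\cB(W);-)$ sends $k$-equivalences to weak equivalences.
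\end{cor}

\begin{proof}
Put $F_m(M)=\Bim_{W_m}(\cB(W_m);M)$, so that $F_0(M)=M(1)$. By Proposition \ref{key} and (\ref{Kmaps}), $F_{m+1}(M)$ maps by an acyclic fibration to the pullback over $F_m(M)$ of the fibration
$$
\Seq(D_m\times[0,1];M)\longrightarrow\Seq(A_m\times[0,1]\cup D_m\times\{0,1\};M).
$$
Both terms only involve arities at most $k$. By induction, each $F_m$ sends $k$-equivalences to weak equivalences. So does the limit of this tower of fibrations, which is $\Bim_W(\cB(W);-)$.
\end{proof}

\subsection{A model for the derived mapping space of truncated bimodules}

\begin{thm}\label{model}
Let $O$ be tame, let $1\le k\le\infty$, and let $\mu:W\to O$ be a $k$-resolution. There is a homotopy equivalence, natural in the $O$-bimodule $M$,
$$
T_k\Bim_O^h(T_kO;T_kM)\simeq\Bim_W(\cB(W);\mu^\ast M).
$$
\end{thm}

\begin{proof}
Put $N=\cB_O(W)$. We first show that the augmentation $N\to O$ is a $k$-equivalence. Consider the simplicial map
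\begin{equation}\label{barmap}
O\circ W^{\circ p}\circ W\longrightarrow O\circ W^{\circ p}\circ O .
\end{equation}
The source has an extra degeneracy, so its realization maps to $O$ by a homotopy equivalence. Moreover (\ref{barmap}) is a $k$-equivalence for each $p$. Indeed, if $O(0)$ has the homotopy type of a CW-complex, then $W(0)\to O(0)$ is a homotopy equivalence and Lemma \ref{invariance}(a) applies. In the other tame case we apply Lemma \ref{invariance}(b) $p+1$ times.

The degeneracies on both sides have the form $X\circ I\circ Y\to X\circ W\circ Y$, and they are embeddings because they have retractions. Choose a function $\lambda:W(1)\to[0,1]$ and a deformation presenting $(W(1),\{1\})$ as an NDR pair. Extend them to the other arities by $\lambda=1$ and the stationary deformation. Deform all the labels in the middle factor simultaneously, and take the maximum of $\lambda$ over these labels. This presents each degeneracy as an NDR pair. By Lemma A(a), $N\to O$ is a $k$-equivalence.

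Now let $Q\to T_kO$ be a cofibrant replacement in $T_k\Bim_O$, and put $L=L_kQ$. Since $T_kL=Q$, the map $L\to O$ is also a $k$-equivalence. The functors $\Bim_O(L;-)$ and $\Bim_O(N;-)$ both send $k$-equivalences to weak equivalences, the first by adjunction and the second by Corollary \ref{inverts}. So $N\to O$ lifts up to homotopy to a map $a:N\to L$, which is a $k$-equivalence. Composition with $a$ is then bijective on homotopy classes of maps out of $L$ and out of $N$. Hence $a$ is a homotopy equivalence of bimodules, and
$$
T_k\Bim_O(Q;T_kM)=\Bim_O(L;M)\simeq\Bim_O(N;M).\qedhere
$$
\end{proof}

This is the only place where tameness is used.

\subsection{The category of transformations and the $\cC_1$-algebra structure}\label{transf}

Fix a cellular operad $W$ and an operad $O'$, and put $\cO=\Op(W;O')$. We now let the two actions of $W$ on $O'$ vary. The formulas below extend those of \cite{Duc}; the product is of the kind induced by a cup product on a totalization \cite{MS}.

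\begin{const}
Let $f,g\in\cO$ and $\ell\ge0$. A \emph{transformation} $f\to g$ of length $\ell$ is a continuous family $\phi(t_1,\dots,t_p)\in\Seq(W^{\circ p};O')$, for $p\ge0$ and $0\le t_1\le\dots\le t_p\le\ell$, satisfying (B1), (B2) and
$$
\phi(0,t_2,\dots,t_p)=f\smile\phi(t_2,\dots,t_p),\qquad \phi(t_1,\dots,t_{p-1},\ell)=\phi(t_1,\dots,t_{p-1})\smile g.
$$
As for Moore paths, we extend $\phi$ to unbounded $t_i$ by replacing $t_i$ with $\min(t_i,\ell)$, and we topologize the set of quadruples $(\ell,f,g,\phi)$ as a subspace of a product of $[0,\infty)\times\cO^2$ with mapping spaces. The composite of $\phi:f\to g$, of length $\ell$, and $\psi:g\to g'$, of length $\ell'$, has length $\ell+\ell'$ and is given by
$$
(\phi\ast\psi)(t_1,\dots,t_p)=\phi(t_1,\dots,t_i)\smile\psi(t_{i+1}-\ell,\dots,t_p-\ell)\qquad\text{if }t_i\le\ell\le t_{i+1}.
$$
If some $t_i$ equals $\ell$, the possible formulas agree, since each contains the factor $g$ in position $i$. Composition is associative because $\smile$ is. A Moore path $\gamma$ in $\cO$ gives a transformation of the same length,
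$$
\xi(\gamma)(t_1,\dots,t_p)=\gamma(t_1)\smile\dots\smile\gamma(t_p),\qquad \ev(\xi(\gamma))=1.
$$
We call it \emph{constant} if $\gamma$ is constant. The constant transformations of length zero are identities. We obtain a topological category $\cT$ with object space $\cO$, and functors
$$
\Pi\cO\xrightarrow{\ \xi\ }\cT\xrightarrow{\ \ev\ }O'(1).
$$
\end{const}

Let $\cN$ be the space of transformations of length one. Its fibre $\cN(f,f)$ is $\Bim_W(\cB(W);f^\ast O')$. A configuration of little intervals acts on $\cN(f,f)$ as follows: rescale the given transformations linearly to the lengths of the intervals, put constant transformations in the gaps, and compose from left to right. This is a $\cC_1$-action because $\ast$ is associative and commutes with rescaling. The maps $\xi:\Omega_f\cO\to\cN(f,f)$ and $\ev:\cN(f,f)\to O'(1)$ are maps of $\cC_1$-algebras. The Moore semigroup of $\cN(f,f)$ is the part of $\cT(f,f)$ of positive length.

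\begin{lmm}\label{moore}
The source and target define a fibration from the morphism space of $\cT$ to $\cO\times\cO$. The inclusion of $\cN$ into the space of all transformations, or of those of positive length, is a fibrewise homotopy equivalence over $\cO\times\cO\times O'(1)$.
\end{lmm}

\begin{proof}
Paths in $\cO\times\cO$ are lifted by composing on both sides with the images under $\xi$ of their initial segments, reversed on the source side. For the second claim, append a constant transformation of length growing from $0$ to $1$, then rescale linearly to length one. This is a fibrewise deformation into $\cN$ that preserves positive length. Followed by rescaling to length one, it restricts to a deformation within $\cN$.
\end{proof}

\section{Delooping the invertible part}

Given $\eta:O\to O'$ with $O$ tame, choose a $k$-resolution $\mu:W\to O$, and write $\eta$ also for $\eta\mu$. By (\ref{opmodel}) and Theorem \ref{model}, we may take $\cO_k=\cO$ and $\cM_k=\cN(\eta,\eta)$. Put $G=O'(1)^\times$, and let $\cG\subset\cT$ be the subcategory of transformations $\phi$ with $\ev(\phi)\in G$. Since $G$ is only a grouplike monoid, conjugation is not defined strictly, and we define
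$$
\cO_k\hq G:=B\cG .
$$
Part (ii) below justifies the notation. All these constructions are natural in $W$. A $k$-resolution maps over $O$ to any $k'$-resolution with $k'\ge k$, so they are compatible with the truncation towers.

\begin{thm}\label{main}
Let $\eta:O\to O'$ be a map of operads with $O$ tame, and let $1\le k\le\infty$.
\begin{enumerate}
\item[(i)] The maps $\Omega\cO_k\xrightarrow{\xi_k}\cM_k\xrightarrow{\ev}O'(1)$ form a homotopy fibre sequence of $\cC_1$-algebras.
\item[(ii)] There is a homotopy fibre sequence $\cO_k\to\cO_k\hq G\to BG$. If $H$ is a topological group and $H\to G$ is a homomorphism and a weak equivalence, then $\cO_k\hq G$ is weakly equivalent to the Borel construction of the conjugation action of $H$ on $\cO_k$.
\item[(iii)] One has $\cM_k^\times=\ev^{-1}(G)$, and $\cM_k^\times\simeq\Omega(\cO_k\hq G)$ as $\cC_1$-algebras. Under this equivalence, $\xi_k$ is induced by $\cO_k\to\cO_k\hq G$.
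\item[(iv)] The map $\xi_k$ is a weak equivalence if and only if the path component of the unit in $O'(1)$ is weakly contractible and contains the image of $\ev$.
\end{enumerate}
\end{thm}

In particular, when $O'(1)$ is path-connected, $\xi_k$ is a weak equivalence exactly when $O'(1)$ is weakly contractible. We deduce the theorem from a description of the fibres of $\ev$ for an arbitrary bimodule.

\subsection{The fibres of the evaluation map}

Let $M$ be a bimodule over an operad $P$, and let $u\in M(1)$. For a cellular operad $W$, let $\cN(W)$ be the space of pairs $(f,\phi)$ with $f\in\Op(W;P)$ and $\phi\in\Bim_W(\cB(W);f^\ast M)$. Let $\cN_u(W)$ be the subspace where $\ev(\phi)=u$. Define a sequence $Z_u$ over $P$ by
$$
Z_u(n)=\{\,(a,h)\in P(n)\times M(n)^{[0,1]}\ :\ h(0)=a(u,\dots,u),\ h(1)=u\circ a\,\}.
$$
By (B3), a point $(f,\phi)\in\cN_u(W)$ gives a map of sequences $W\to Z_u$, sending $w$ to $(f(w),\,t\mapsto\phi(t)(w))$.

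\begin{lmm}\label{fib}
\begin{enumerate}
\item[(a)] The map $\cN(W)\to\Op(W;P)\times M(1)$ is a fibration.
\item[(b)] The map $\cN_u(W_{m+1})\to\cN_u(W_m)\times_{\Seq(A_m;Z_u)}\Seq(D_m;Z_u)$ is an acyclic fibration.
\end{enumerate}
\end{lmm}

\begin{proof}
A map $Y\to\Op(W;P)$ is an operad map $W\to P^Y$, which makes $M^Y$ a $W$-bimodule. Its lifts to $\cN(W)$ are the bimodule maps $\cB(W)\to M^Y$.

For (a), let $Y$ be a disc. A lifting problem against $Y\subset Y\times[0,1]$ becomes a lifting problem for the cofibration $W\circ W\to\cB(W)$ against the acyclic fibration $M^{Y\times[0,1]}\to M^Y$.

For (b), by (\ref{Kmaps}) a point of the target is an operad map $f:W_{m+1}\to P$ together with a bimodule map $\cK\to f^\ast M$ whose evaluation is $u$. So a lifting problem against $\partial Y\subset Y$ becomes one for $\cK\to\cB(W_{m+1})$ against the fibration $M^Y\to M^{\partial Y}$. It is solved by Proposition \ref{key}.
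\end{proof}

\begin{thm}\label{fibres}
There are a map of operads $U\to P$ and a weak equivalence of sequences $U\to Z_u$ over $P$ with the following properties.
\begin{enumerate}
\item[(a)] For cellular $W$ there is a natural weak equivalence $\Op(W;U)\to\cN_u(W)$ over $\Op(W;P)$.
\item[(b)] For $O$ tame, $\eta:O\to P$ and $1\le k\le\infty$, the homotopy fibre of $\ev:T_k\Bim^h_O(T_kO;T_kM)\to M(1)$ over $u$ is weakly equivalent to the homotopy fibre of $T_k\Op^h(T_kO;T_kU)\to T_k\Op^h(T_kO;T_kP)$ over $\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
We build a cellular operad $U$ together with compatible points $\zeta_m\in\cN_u(U_m)$. The space $\cN_u(I)$ is a point, which is $\zeta_0$. The point $\zeta_m$ gives a map $U_m\to\Sing\,Z_u$. Form $U_{m+1}$ by attaching one cell for each map $\partial\Delta^j\to U_m(n)$ equipped with an extension $\Delta^j\to\Sing\,Z_u(n)$ of its image. Together with $\zeta_m$, these extensions define a point of the target in Lemma \ref{fib}(b). Let $\zeta_{m+1}$ be a lift of it. In the limit we obtain $\zeta\in\cN_u(U)$, and the associated map $U\to\Sing\,Z_u$ is an acyclic Kan fibration in each arity. The first coordinate of $\zeta$ is an operad map $U\to P$.

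Pulling back $\zeta$ defines the map in (a). It is a weak equivalence for $W_0=I$, since both sides are points. Suppose that it is one for $W_m$. Then
$$
\Op(W_m;U)\times_{\Seq(A_m;U)}\Seq(D_m;U)\longrightarrow\cN_u(W_m)\times_{\Seq(A_m;Z_u)}\Seq(D_m;Z_u)
$$
is a weak equivalence, because both sides are pullbacks along fibrations and $U\to Z_u$ is a weak equivalence. By (\ref{optower}) and Lemma \ref{fib}(b), the claim holds for $W_{m+1}$. Passing to the limits of the two towers of fibrations proves (a).

For (b), let $W\to O$ be a $k$-resolution, and let $F$ be the fibre of $\cN(W)\to\Op(W;P)\times M(1)$ over $(\eta,u)$. By Lemma \ref{fib}(a) and Theorem \ref{model}, $F$ is the first homotopy fibre. It is also the fibre of the fibration $\cN_u(W)\to\Op(W;P)$, which is the second homotopy fibre by (a) and (\ref{opmodel}).
\end{proof}

\subsection{The fibre sequence}

Take $P=O'\times O'$ and $M=O'$, with the first factor acting on the left and the second on the right. Then $\cN(W)$ is the space $\cN$ of Section \ref{transf}. Write $\cN_u$ for $\cN_u(W)$.

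\begin{pro}\label{transport}
If $u\in G$, then the source and target maps $\cN_u\to\cO$ are acyclic fibrations.
\end{pro}

\begin{proof}
They are fibrations by Lemma \ref{fib}(a). Here $Z_u(n)$ is the homotopy pullback of the two self-maps $a\mapsto a(u,\dots,u)$ and $b\mapsto u\circ b$ of $O'(n)$. These are homotopy equivalences, since $u$ is invertible up to homotopy. So both composites $U\to O'\times O'\to O'$ are weak equivalences of operads. Now apply Theorem \ref{fibres}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (iv)]
The map $\xi:\cO^{[0,1]}\to\cN_1$ is a map of fibrations over $\cO\times\cO$. The source map of either side is a weak equivalence to $\cO$, by Proposition \ref{transport} for $\cN_1$. Hence $\xi$ is a weak equivalence, and therefore
\begin{equation}\label{paths}
\xi:\{\text{paths from $f$ to $g$}\}\xrightarrow{\ \simeq\ }\cN_1(f,g)\qquad\text{for all }f,g\in\cO .
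\end{equation}
By Lemma \ref{fib}(a), $\ev:\cN(\eta,\eta)\to O'(1)$ is a fibration with fibre $\cN_1(\eta,\eta)$. This proves (i).

If $\xi_k$ is a weak equivalence, every component of $\cM_k$ meets $\ev^{-1}(1)$, and the long exact sequence gives $\pi_i(O'(1),1)=0$ for $i\ge1$. Conversely, under the conditions in (iv), $\ev$ is a fibration over a weakly contractible space, so the inclusion of its fibre is a weak equivalence.
\end{proof}

\subsection{The homotopy quotient and its loop space}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\cG_q$ be the space of strings $f_0\to\dots\to f_q$ in $\cG$. By Lemma \ref{fib}(a), Proposition \ref{transport} and Lemma \ref{moore}, the maps
$$
(\text{source},\ev),\ (\text{target},\ev):\cG_1\longrightarrow\cO\times G
$$
are weak equivalences between fibrations over $\cO$. Such a weak equivalence is preserved by base change. Removing arrows one at a time from the ends of a string, we see that for each $i$ the map $\cG_q\to\cO\times G^q$ recording $f_i$ and the $q$ evaluations is a weak equivalence.

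For a face map $d_j$, choose $i\neq j$. The square formed by $d_j$ and the map of nerves $\cG_\bullet\to G^\bullet$ is then equivalent to the product of $\cO$ with $d_j:G^q\to G^{q-1}$, projected to the latter. So it is homotopy cartesian. Lemma A(b) gives the fibre sequence $\cO\to B\cG\to BG$.

The group $H$ acts on $\cO$ by $(h\cdot g)(w)=h\circ g(w)\circ(h^{-1},\dots,h^{-1})$. The maps $h\smile g\smile\dots\smile g$ form a transformation $h\cdot g\to g$ of length zero with evaluation $h$. This defines a functor from the action groupoid to $\cG$. On classifying spaces it gives a map of fibre sequences that is the identity on $\cO$ and a weak equivalence $BH\to BG$ on the bases. It is therefore a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We first show that the category with morphism sets $\pi_0\cG(f,g)$ is a groupoid. Let $\phi:f\to g$ be in $\cG$, and let $v$ be a homotopy inverse of $\ev(\phi)$. By Proposition \ref{transport} there is a transformation $\psi:g\to f'$ with $\ev(\psi)=v$. By Lemmas \ref{moore} and \ref{fib}(a), $\phi\ast\psi$ is homotopic in $\cG(f,f')$ to an element of $\cN_1(f,f')$. By (\ref{paths}) it is then homotopic to $\xi(\gamma)$ for some path $\gamma$. If $\bar\gamma$ is the reverse path, $\psi\ast\xi(\bar\gamma)$ is a right inverse of $\phi$ up to homotopy. A category in which every morphism has a right inverse is a groupoid. It follows that $\ev^{-1}(G)\subset\cM_k^\times$. The other inclusion holds because $\ev$ is multiplicative.

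Let $\cH=\cG(\eta,\eta)$, regarded as a category with one object. For $\mathcal E=\cG$ or $\cH$, let $E_q$ be the space of strings $\eta\to f_0\to\dots\to f_q$ in $\mathcal E$. Forgetting the first arrow is a levelwise fibration from $E_\bullet$ to the nerve of $\mathcal E$, with fibres $\mathcal E(\eta,f_0)$. A face map acts on these fibres by the identity or by composition with a morphism, hence by a homotopy equivalence. Moreover $\|E_\bullet\|$ is weakly contractible, since inserting $\mathrm{id}_\eta$ is an extra degeneracy. By Lemma A(b), $\cH$ is the homotopy fibre of $\|E_\bullet\|\to B\mathcal E$ over $\eta$ in both cases. So $\Omega B\cH\to\Omega B\cG$ is a weak equivalence.

By Lemma \ref{moore}, the inclusion $\overline{\cM_k^\times}\subset\cH$ is a weak equivalence of semigroups. Lemmas B and A(a) now give weak equivalences of $\cC_1$-algebras
$$
\cM_k^\times\simeq\Omega B\overline{\cM_k^\times}\xrightarrow{\ \simeq\ }\Omega B\cH\xrightarrow{\ \simeq\ }\Omega B\cG .
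$$
Finally, $\xi_k$ is the restriction of the functor $\xi:\Pi\cO\to\cG$, which is the identity on objects. By naturality in Lemma B, it corresponds to the loop of $\cO\to B\cG$.
\end{proof}

\subsection{Iterated deloopings}

We use \cite[Main Theorem 1]{DT}: if $\cD_d\to M$ is a map of $\cD_d$-bimodules and $M(0)=\ast$, then
$$
T_k\Ibim_{\cD_d}^h(T_k\cD_d;T_kM)\simeq\Omega^d\,T_k\Bim^h_{\cD_d}(T_k\cD_d;T_kM).
$$
Here, as for any bimodule under $\cD_d$, the infinitesimal left action is obtained by putting the image of the unit in all inputs but one.

\begin{cor}\label{iterated}
For every map of operads $\cD_d\to O'$, with $d\ge1$, and every $1\le k\le\infty$, there is a homotopy fibre sequence
$$
\Omega^{d+1}(\cO_k\hq G)\longrightarrow T_k\Ibim^h_{\cD_d}(T_k\cD_d;T_kO')\longrightarrow O'(0).
$$
\end{cor}

\begin{proof}
Let $O'\to M$ be a fibrant replacement in the Reedy model category of $\cD_d$-bimodules \cite{DFT}, and put $A=M(0)$. The maps $M(n)\to A$ that fill all inputs with the point of $\cD_d(0)$ are fibrations. They form a bimodule map $M\to\underline A$, where $\underline A(n)=A$ with trivial right action. Its fibre $M'$ over the unit of the $\cD_d$-algebra $A$ is a bimodule under $\cD_d$ with $M'(0)=\ast$.

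Evaluation in arity zero is left Quillen, with right adjoint $A\mapsto T_k\underline A$. This holds both from truncated bimodules to $\cD_d$-algebras and from truncated infinitesimal bimodules to $\cD_d(1)$-spaces. Now $\cD_d(0)$ is the initial algebra, and it is weakly equivalent to the free $\cD_d(1)$-space on a point. So the derived space of maps $T_k\cD_d\to T_k\underline A$ is weakly contractible for bimodules, and is equivalent to $A\simeq O'(0)$ for infinitesimal bimodules.

Consequently $T_k\Bim^h_{\cD_d}(T_k\cD_d;T_kM')\simeq\cM_k$, and $T_k\Ibim^h_{\cD_d}(T_k\cD_d;T_kM')$ is the homotopy fibre of the right-hand map in the statement. By the theorem just quoted and Theorem \ref{main}(iii), this fibre is $\Omega^d\cM_k=\Omega^d\cM_k^\times\simeq\Omega^{d+1}(\cO_k\hq G)$.
\end{proof}

\section{The assumption on the source cannot be dropped}

\begin{thm}\label{counter}
There is a map of operads $O\to O'$ such that $O(0)$ is Hausdorff, $O(n)$ is discrete for $n\ge1$, $O'(0)=O'(1)=\ast$, the space $\Omega\Op^h(O;O')$ is path-connected, and $\Bim^h_O(O;O')$ is not path-connected.
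\end{thm}

The example exploits the fact that the symmetric square $SP^2X=X^2/\Sigma_2$ does not preserve weak equivalences.

\subsection{A weakly contractible space with a non-acyclic symmetric square}

\begin{lmm}\label{wild}
There is a weakly contractible Hausdorff space $X$ with $H_2(SP^2X;\Q)\ne0$.
\end{lmm}

\begin{proof}
Let $\mathbb H$ be the Hawaiian earring, with circles $a_1,b_1,a_2,b_2,\dots$, and let $q:\mathbb H'\to\mathbb H$ be a based CW-approximation. Consider the loop $\gamma=[a_1,b_1][a_2,b_2]\cdots$. Such infinite products are a classical source of classes in $H_1(\mathbb H)$; see \cite{EK}. Suppose that $\gamma^m$, with $m\ge1$, were a product of $r$ commutators. Retract onto the first $2g$ circles, whose fundamental group $F$ is free. In $[F,F]/[F,[F,F]]\cong\Lambda^2\mathbb Z^{2g}$, the element $m\sum a_i\wedge b_i$, which has rank $2g$, would be a sum of $r$ decomposable elements. This is impossible for $g>r$. So $\gamma$ is non-zero in $H_1(\mathbb H;\Q)=H_1(\mathbb H';\Q)$.

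Under $x\mapsto\{x,\ast\}$, the loop $\gamma$ becomes null-homotopic in $SP^2\mathbb H$. Indeed, $[a_i,b_i]$ bounds in the torus $a_i\times b_i$, which maps to $SP^2(a_i\vee b_i)$. These subspaces shrink to the base point, so the null-homotopies assemble continuously. On the other hand, $H_1(\mathbb H')\to H_1(SP^2\mathbb H')$ is split injective, because $\mathbb H'\to SP^\infty\mathbb H'$ is an isomorphism on $H_1$ by the Dold--Thom theorem \cite{DoTh}. Hence $SP^2q$ is not injective on rational $H_1$.

Let $X$ be the mapping cone of $q$. It is simply connected and acyclic, so weakly contractible. Let $h:X\to[0,1]$ be the cone coordinate, equal to $0$ on $\mathbb H$. Cover $SP^2X$ by the open sets
$$
V_0=SP^2\{h<1\},\qquad V_1=SP^2\{h>0\},\qquad V=\{h<\tfrac12\}\times\{h>\tfrac12\}.
$$
Up to homotopy, the inclusions $V\cap V_0\cap V_1\subset V\cap V_0$ and $V\cap V_1\subset V$ are $q\times\mathrm{id}_{\mathbb H'}$ and $q$. Both are weak equivalences. By excision, $V\cap(V_0\cup V_1)\subset V$ is a homology equivalence, and hence so is $V_0\cup V_1\subset SP^2X$. Since $V_1$ is contractible, we get $H_2(SP^2X)\cong H_2(V_0,V_0\cap V_1)$. The inclusion $V_0\cap V_1\subset V_0$ is $SP^2q$ up to homotopy, so this group is rationally non-zero.
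\end{proof}

\subsection{The operads and a resolution}

Let $S$ be the sequence of sets generated by a constant $c$ and an operation $\nu$ of arity $4$ that is symmetric in its first two inputs. Put $\bar O=\cF(S)$. Given a weakly contractible space $X$ with a base point, let $O$ be obtained from $\bar O$ by replacing the point $c\in\bar O(0)$ with $X$, the base point being identified with $c$. The unit acts as the identity, and every other composite is computed in $\bar O$ after collapsing $X$. This is an operad, because $c$ and the unit are indecomposable. The maps $\bar O\to O\to\bar O$ are weak equivalences of operads.

For a based space $K$, let $O'(n)$ be the space of families $(x_{ij})$ in $K$ indexed by the pairs $i\ne j$ in $\{1,\dots,n\}$. In a composite $x(y^1,\dots,y^r)$, two inputs in the same block $a$ get their entry from $y^a$, and two inputs in blocks $a\neq b$ get the entry $x_{ab}$. This construction is familiar from \cite{Sin}. One has $O'(0)=O'(1)=\ast$. Let $\eta:O\to O'$ be the constant map at the base point. The loop spaces $\Omega O'(n)$ form a right $O$-module $\Omega O'$.

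Let $\otimes$ be the tensor product of right $O$-modules, $(M\otimes N)(n)=\coprod M(|b|)\times N(n-|b|)$, where $b$ runs over the subsets of $\{1,\dots,n\}$. Then
$$
S\circ M=\{c\}\sqcup\big((M\otimes M)/\Sigma_2\otimes M\otimes M\big).
$$
Put $J=E\Sigma_2\times_{\Sigma_2}O(0)^2$. Given a factorization $J\to Y\to SP^2O(0)$ of the projection, take the right module $E\Sigma_2\times_{\Sigma_2}(O\otimes O)$, replace its arity zero term $J$ by $Y$, and tensor with $O\otimes O$. Call the result $R(Y)$. It comes with a map $R(Y)\to S\circ O$.

The module $R(Y)$ is obtained from the free right module on $E\Sigma_2\times_{\Sigma_2}\Sigma_4$ by a pushout along the free map on $J\times\Sigma_2\to Y\times\Sigma_2$ in arity two. So it is cofibrant if $J\to Y$ is a cofibration. Moreover, a map $R(Y)\to M$ consists of:
\begin{equation}\label{Rmaps}
\begin{array}{l}
\text{a $\Sigma_2$-equivariant map }E\Sigma_2\to M(4),\text{ and}\\
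\text{an extension to $Y$ of the map $J\to M(2)$ obtained by filling the first two inputs.}
\end{array}
\end{equation}

Let $Y_0$ be the mapping cylinder of $J\to SP^2O(0)$. In positive arities, $\Sigma_2$ freely permutes the summands of $O\otimes O$. Therefore $\rho:\{c\}\sqcup R(Y_0)\to S\circ O$ is a homotopy equivalence in each arity.

\begin{const}\label{E}
For a map of right $O$-modules $e:O\to M$, let $\Phi(M)$ be the double mapping cylinder of
$$
S\circ M\xleftarrow{\ (S\circ e)\rho\ }\{c\}\sqcup R(Y_0)\longrightarrow O,
$$
where the second map is $\rho$ followed by composition in $O$. It is again a right module under $O$. Let $E$ be the colimit of $O\to\Phi(O)\to\Phi^2(O)\to\cdots$.

Everything is graded by the number of vertices of trees, the points of $X$ having weight one. The part of weight $w$ of $\Phi(M)$ only involves the parts of $M$ of smaller weight. So the sequence stabilizes in each weight, and $\Phi(E)\cong E$. The resulting map $S\circ E\to E$ is a left action of $\bar O$ commuting with the right action of $O$. We regard $E$ as an $O$-bimodule through $O\to\bar O$. By construction, $E$ is the $(\bar O,O)$-bimodule freely generated by a map $e:O\to E$ of right modules and a homotopy, defined on $\{c\}\sqcup R(Y_0)$, between the composites of $\rho$ with $S\circ O\to S\circ E\to E$ and with $S\circ O\to O\to E$.
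\end{const}

\begin{lmm}\label{Eres}
The $O$-bimodule $E$ is weakly equivalent to $O$, and $\Bim_O(E;O')=\RMod_O(R(Y_0);\Omega O')$.
\end{lmm}

\begin{proof}
Suppose that $O\to M$ is a homotopy equivalence in each arity. By Lemma \ref{invariance}, so is $(S\circ e)\rho$, and hence so is $O\to\Phi(M)$. By induction and stabilization, $e:O\to E$ is a weak equivalence. The projection $O\to\bar O$ and the stationary homotopy define a bimodule map $E\to\bar O$. We thus have weak equivalences of $O$-bimodules $E\to\bar O\leftarrow O$.

The second claim follows from the universal property of $E$. Indeed $O'(0)=O'(1)=\ast$, and both ends of the homotopy map to the base point of $O'$.
\end{proof}

\subsection{The two mapping spaces differ}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $X$ as in Lemma \ref{wild}, and let $z\in H_2(SP^2X;\Q)$ be non-zero. Since $O(0)$ is weakly equivalent to a discrete space, $J$ has no rational homology in positive degrees. So $z$ remains non-zero in the mapping cone $C=Y_0/J$. Choose a class in $H^3(\Sigma C;\Q)$ that is non-zero on the suspension of $z$, and represent it by a map from a CW-approximation of $\Sigma C$ to $K(\Q,3)$. Let $K$ be the double mapping cylinder of this map and of the approximation, based at the base point of $\Sigma C$. Then $K$ is weakly equivalent to $K(\Q,3)$, and the adjoint $C\to\Omega K$ of the inclusion $\Sigma C\to K$ is non-zero on $z$. We use this $K$ to define $O'$.

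\smallskip
\noindent\emph{The loop space is path-connected.} The operad $\bar O$ is tame and weakly equivalent to $O$. By Theorem \ref{main},
$$
\Omega\Op^h(O;O')\simeq\Omega\Op^h(\bar O;O')\simeq\Bim^h_{\bar O}(\bar O;O').
$$
To compute the last space, perform Construction \ref{E} with a point in place of $X$, and mark the resulting objects with a bar. Then $(\bar Y_0,\bar J)$ is a CW-pair and $\{c\}\sqcup R(\bar Y_0)$ is a cofibrant right module. So $\bar E$ is a cofibrant replacement of $\bar O$. By Lemma \ref{Eres} and (\ref{Rmaps}), $\Bim_{\bar O}(\bar E;O')$ fibres over the space of equivariant maps $E\Sigma_2\to\Omega O'(4)$. This base is path-connected, because $\Omega O'(4)$ is a $K(\Q^{12},2)$ and $H^2(\Sigma_2;\Q^{12})=0$ for any action. The fibre over the constant map is path-connected, because $H^2(\bar Y_0,\bar J;\Q^2)=0$.

\smallskip
\noindent\emph{The bimodule mapping space is not path-connected.} Let $Q\to E$ be an acyclic fibration from a cofibrant $O$-bimodule. By Lemma \ref{Eres}, $\Bim_O(Q;O')$ is a model for $\Bim^h_O(O;O')$. Using (\ref{Rmaps}), let $\phi:E\to O'$ be the bimodule map that is constant on $E\Sigma_2$ and is given on $Y_0$ by
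$$
Y_0\longrightarrow C\longrightarrow\Omega K\xrightarrow{\ \mathrm{diag}\ }\Omega K\times\Omega K=\Omega O'(2).
$$
Factor $J\to Y_0$ as a cofibration $J\to Y_1$ followed by a weak equivalence. Let $N$ be the $O$-bimodule obtained from the free bimodule $O\circ O$ by attaching a homotopy, defined on $R(Y_1)$, between the maps induced by $S\circ O\subset O\circ O$ and by $S\circ O\to O=I\circ O\subset O\circ O$. It is cofibrant because $R(Y_1)$ is a cofibrant right module. So the evident map $N\to E$ lifts to $Q$, and we obtain a continuous map
$$
\Bim_O(Q;O')\longrightarrow\Bim_O(N;O')=\RMod_O(R(Y_1);\Omega O')\longrightarrow\mathit{Top}(Y_1;\Omega O'(2)).
$$
It sends the constant bimodule map to the constant map. It sends the restriction of $\phi$ to a map that is non-zero on $z\in H_2(Y_0;\Q)=H_2(Y_1;\Q)$. These two points of $\Bim_O(Q;O')$ therefore lie in different path components.
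\end{proof}

\end{document}
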